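\documentclass[aps,prx,amsfonts,floatfix,longbibliography,twocolumn]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact level ordering, phase transitions, and tunneling in multiphoton Kerr parametric oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Level crossings control tunneling in Kerr parametric oscillators (KPOs) and are used to protect the quantum information stored in them. In this work, we determine all real crossings of the KPO with a $\mu$-photon drive, $\mu=2,3,4$, without any approximation in the detuning $\delta$ or the drive amplitude $\xi$. We prove that the levels are always ordered as those of a non-driven oscillator with energies $n(n-\nu)$, where $\nu=\delta+1$, $\delta+1+\xi^2$, and $(\delta+2)/\sqrt{1-4\xi^2}-1$, respectively. Levels $n$ and $n'$ of different symmetry sectors are degenerate if and only if $\nu=n+n'$, and their energy is an eigenvalue of an explicit finite matrix. In the semiclassical regime, $\nu$ also locates the avoided crossings between inner and outer orbits and fixes the phase of the interwell tunneling amplitude. Finally, we show that as the four-photon KPO approaches its stability limit $\xi=1/2$, it develops a second-order quantum phase transition at $\delta=-2$, an infinite sequence of ground-state crossings, and an inverse-square-root divergence of the density of states.
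\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

A Kerr parametric oscillator (KPO) is a nonlinear bosonic mode driven near $\mu$ times its natural frequency. Its effective Hamiltonian has a $\mathbb{Z}_\mu$ symmetry and two control parameters, the detuning $\delta$ and the drive amplitude $\xi$. When they are varied, levels of different symmetry sectors can cross, while levels of one sector repel. The positions of these real and avoided crossings decide where tunneling is suppressed or enhanced, which matters for encodings based on two-photon~\cite{Ruiz2023,Venkatraman2024}, three-photon~\cite{Bruno2026}, and four-photon~\cite{Kwon2022} drives.

The two-photon KPO is well understood. Its tunnel splitting oscillates with the detuning~\cite{Marthaler2007}, and at $\delta=2m$ there are $m+1$ exactly solvable degenerate pairs for any $\xi$~\cite{ZhangDykman2017,Ruiz2023,Venkatraman2024,Iachello2023}. Avoided crossings appear at odd $\delta$~\cite{Prado2023}.

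Much less is known for higher drives. Prado Reynoso \emph{et al.}~\cite{Prado2025} classified the quantum phase transitions (QPTs) and excited-state quantum phase transitions (ESQPTs) for $\mu\le4$ by means of the classical limit, and related tunneling to level crossings numerically. They left two problems open. They found no rule for the positions of the crossings for $\mu=3,4$. They also observed that, near the amplitude where the four-photon Hamiltonian becomes unbounded, the spectrum changes in a way that their classical limit misses, and they asked whether this signals a phase transition.

There are partial answers for $\mu=3$. Semiclassical treatments predict oscillating splittings and crossings~\cite{Guo2013,Zhang2017}. Bruno \emph{et al.}~\cite{Bruno2026} factorized the Hamiltonian on the curve $\delta=-\xi^2$ and obtained an exactly degenerate pair of ground states. Vijaywargia, Batista, and Santos~\cite{Vijaywargia2026} identified $\delta+\xi^2$ as the relevant combination. They found numerically that the triplets below the saddle-point energy have crossings at its integer values, and that the tunneling phase of triplet $j$ is close to $\pi(\delta+\xi^2+j)$. They also announce a separate study of multiphoton crossings as being in preparation.

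Here, we solve the problem of the real crossings completely. For $\mu=2,3,4$, we prove that a single number $\nu(\delta,\xi)$ fixes the order of all levels. This gives necessary and sufficient conditions for degeneracy throughout the spectrum, and we compute all degenerate energies algebraically. We then use these results to settle both problems of Ref.~\cite{Prado2025} and to derive the phase law of Ref.~\cite{Vijaywargia2026} with an error bound.

The idea is to map the eigenstates of different sectors to Floquet solutions of one second-order differential equation of Heun type. Degeneracy then becomes a coexistence problem, of the kind studied for the equations of Hill and Ince~\cite{Magnus1966,Volkmer2003}. Related tools are the Hill determinants used for three-term difference equations~\cite{Gutzwiller1980} and the polynomial conditions for apparent singularities~\cite{Takemura2012}. Exact families of degeneracies are also known for biaxial spins~\cite{Kececioglu2001}.

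Section~\ref{Model} presents the model. Section~\ref{Cross} gives the level ordering, the degenerate energies, and the four-photon transition. Tunneling is treated in Sec.~\ref{Tunnel}, and Sec.~\ref{Concl} concludes. The proofs are in the appendices.

\section{Model and symmetries}
\label{Model}

We use the conventions of Ref.~\cite{Prado2025}, with energies in units of the Kerr amplitude.

\subsection{Quantum model}

The Hamiltonian is
\begin{equation}
\hat H_\mu=-\delta\,\hat a^\dagger\hat a+\hat a^{\dagger2}\hat a^2-\xi\left(\hat a^{\dagger\mu}+\hat a^\mu\right),
\label{H}
\end{equation}
with $\mu=2,3,4$. We omit $\mu=1$, which has a single sector and no real crossings. The rotation $e^{i\pi\hat n/\mu}$, where $\hat n=\hat a^\dagger\hat a$, reverses the sign of $\xi$, so we take $\xi>0$. For $\mu=4$, we always assume $\xi<1/2$.

Relative to $\hat n^2$, the other terms of Eq.~\eqref{H} have bound $0$ for $\mu<4$ and $2\xi<1$ for $\mu=4$. Hence $\hat H_\mu$ is self-adjoint on the domain of $\hat n^2$ and bounded from below. Its spectrum is discrete and depends continuously on $(\delta,\xi)$, including at $\xi=0$~\cite{Kato}. The regime $\xi>1/2$ is discussed in Ref.~\cite{Fischer2025}.

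\subsection{Symmetries}

Sector $k\in\{0,\dots,\mu-1\}$ is spanned by the Fock states with $n\equiv k$. All congruences between labels are modulo $\mu$. In each sector, the eigenvalue equation reads
\begin{equation}
[d(n)-E]\,\psi_n=b_n\psi_{n-\mu}+b_{n+\mu}\psi_{n+\mu},
\label{rec}
\end{equation}
where
\begin{equation}
\begin{split}
d(n)&=n^2-(1+\delta)n,\\
b_n&=\xi\sqrt{n(n-1)\cdots(n-\mu+1)} .
\end{split}
\end{equation}
A solution is fixed by $\psi_k$. The levels $E_{k,0}<E_{k,1}<\cdots$ of a sector are therefore simple, and they are analytic in $\delta$~\cite{Kato}. We call the set of $\mu$ levels $E_{k,j}$ with a given $j$ the $j$th multiplet.

\subsection{Classical Hamiltonian}

With $\hat a\to\sqrt{N_{\rm eff}}\,re^{i\theta}$, the classical limit of $\hat H_\mu/N_{\rm eff}^2$ is
\begin{equation}
H^c_\mu=-\delta^c r^2+r^4-2\xi^c r^\mu\cos\mu\theta ,
\label{Hc}
\end{equation}
where $\delta^c=\delta/N_{\rm eff}$ and $\xi^c=\xi N_{\rm eff}^{\mu/2-2}$. For $\mu=3,4$ and $\delta^c>0$, there are $\mu$ wells, $\mu$ saddle points at an energy $e_{\rm s}<0$, and a local maximum of zero energy at the origin. These are phase VI ($\mu=3$) and phase II ($\mu=4$) of Ref.~\cite{Prado2025}. The energies $e_{\rm s}$ and $0$ mark the two ESQPTs. Each energy between them is shared by an inner and an outer orbit.

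\section{Level crossings and phase transitions}
\label{Cross}

Let $s=\sqrt{1-4\xi^2}$ for $\mu=4$ and $s=1$ otherwise. We define the effective detuning
\begin{equation}
\nu=
\begin{cases}
\delta+1, & \mu=2,\\
\delta+1+\xi^2, & \mu=3,\\
(\delta+2)/s-1, & \mu=4 .
\end{cases}
\label{nu}
\end{equation}
Its role comes from an exact quantization condition. In App.~\ref{Ap:Q}, we construct an entire function $\Delta(E)$ such that every level of sector $m$ satisfies
\begin{equation}
\Delta(E)=c_m\equiv\cos\frac{\pi(\nu-2m)}{\mu}.
\label{quant}
\end{equation}
The sectors thus behave as different quasimomenta of a single band problem. We first state the general consequences and then examine each drive.

\subsection{Level ordering}

We label the levels of sector $k$ by the integers $n\ge0$ with $n\equiv k$, as follows. Arrange these integers by increasing $n(n-\nu)$, that is, by increasing distance from $\nu/2$, and assign them in this order to $E_{k,0},E_{k,1},\dots$. Ties may be broken either way. The level with label $n$ is denoted by $E_n$. This convention involves no comparison between sectors. That comparison is our main result, proved in App.~\ref{Ap:O}.

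\medskip
\noindent\textbf{Result 1.} \emph{For all $\delta$ and $\xi$, and all labels $n\not\equiv n'$,}
\begin{equation}
\sgn(E_n-E_{n'})=\sgn\left[(n-n')(n+n'-\nu)\right].
\label{main}
\end{equation}
\emph{In particular, $E_n=E_{n'}$ if and only if $\nu=n+n'$.}
\medskip

The whole spectrum is therefore ordered as that of a non-driven oscillator with energies $n(n-\nu)$. Several facts follow at once.

(i) Degeneracies occur only on the curves $\nu=1,2,3,\dots$. On each curve, all pairs $(n,\nu-n)$ with $0\le n\le\nu$ and $2n\not\equiv\nu$ cross simultaneously.

(ii) No level is more than twofold degenerate.

(iii) The label of the ground state is the non-negative integer closest to $\nu/2$. The ground state is degenerate, and changes sector, exactly at $\nu=1,3,5,\dots$.

(iv) The lowest $\mu j$ levels have consecutive labels, so they include $j$ levels of each sector. Different multiplets never overlap.

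\subsection{Degenerate energies}

For two sectors $k\ne l$, we factorize $b_n^2=P(n)Q(n)$, with
\begin{equation}
Q(x)=(x-k)(x-l),\quad P(x)=\xi^2\prod_{m\ne k,l}(x-m).
\label{PQ}
\end{equation}
The product runs over the remaining $\mu-2$ sectors. We also set $t=2/(1+s)$ and $n_j=k+\mu j$. The following is proved in App.~\ref{Ap:E}.

\medskip
\noindent\textbf{Result 2.} \emph{Let $\nu=k+l+\mu(M-1)$, with $M$ a positive integer. The energies common to sectors $k$ and $l$ are the lowest $M$ levels of each. They are the eigenvalues of the symmetric tridiagonal $M\times M$ matrix}
\begin{equation}
\begin{split}
\mathsf{M}_{jj}&=d(n_j)-t\left[(j+1)P(n_{j+1})-jP(n_j)\right],\\
\mathsf{M}_{j-1,j}&=\mu\sqrt{s\,t\,j(M-j)P(n_j)},
\end{split}
\label{matrix}
\end{equation}
\emph{whose indices run from $0$ to $M-1$.}
\medskip

By Result 1, this accounts for every degenerate energy of the model.

\subsection{Two-photon drive}

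For $\mu=2$, degeneracy requires odd $\nu$, that is, $\delta=2(M-1)$. The matrix has diagonal $d(2j)-\xi^2$ and off-diagonal $2\xi\sqrt{j(M-j)}$. We recover the known solvable pairs~\cite{Ruiz2023,Venkatraman2024}, and Eq.~\eqref{main} shows that there are no others.

\subsection{Three-photon drive}

For $\mu=3$, the real crossings lie on the parabolas
\begin{equation}
\delta=N-1-\xi^2,\qquad N=1,2,3,\dots .
\end{equation}
On the first three, Eq.~\eqref{matrix} gives
\begin{equation}
\begin{array}{ll}
N=1:\quad & E_0=E_1=-\xi^2,\\
N=2: & E_0=E_2=-2\xi^2,\\
N=3: & E_1=E_2=-2-3\xi^2 .
\end{array}
\end{equation}
For $N=4$, the energies $E_0=E_4$ (upper sign) and $E_1=E_3$ (lower sign) are
\begin{equation}
-\tfrac12(3+5\xi^2)\pm\tfrac32\sqrt{1+6\xi^2+\xi^4}.
\end{equation}
The case $N=1$ is the solution of Ref.~\cite{Bruno2026}. Its parabola coincides with the classical first-order QPT line~\cite{Prado2025}. For $\delta<-\xi^2$, the spectrum has no degeneracy at any energy.

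Equation~\eqref{main} can be compared with published data. At $\delta+\xi^2=11/2$, it orders the lowest labels as $3,4,2,5,1,6$, which belong to sectors $0,1,2,2,1,0$. This is the sequence found numerically in Ref.~\cite{Vijaywargia2026}.

\subsection{Four-photon drive}

\subsubsection{Crossings for $\xi<1/2$}

For $\mu=4$, the real crossings lie on the elliptic arcs
\begin{equation}
\delta=(N+1)\sqrt{1-4\xi^2}-2,\qquad N=1,2,3,\dots .
\label{ellipse}
\end{equation}
The first degenerate energies are
\begin{equation}
\begin{array}{ll}
N=1:\quad & E_0=E_1=s-1,\\
N=2: & E_0=E_2=\tfrac32(s-1),\\
N=3: & E_0=E_3=3(s-1),\\
 & E_1=E_2=s-3 .
\end{array}
\end{equation}
The first line can be checked with a factorization analogous to that of Ref.~\cite{Bruno2026},
\begin{equation}
\begin{split}
\hat H_4&=\hat X^\dagger\hat X+s-1-(\delta+2-2s)\,\hat n,\\
\hat X&=\sqrt{\tfrac{1+s}{2}}\,\hat a^2-\sqrt{\tfrac{1-s}{2}}\,\hat a^{\dagger2}.
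\end{split}
\label{factor}
\end{equation}

\subsubsection{Phase transition for $\xi\to1/2$}

All arcs in Eq.~\eqref{ellipse} end at the point $(\delta,\xi)=(-2,1/2)$, which separates two regimes.

For $\delta\le-2$, no levels cross. Equation~\eqref{factor} and the vacuum trial state bound the ground-state energy by $-1\le E_{\rm GS}\le0$ for all $\xi<1/2$.

For $\delta>-2$, the parameter $\nu$ diverges as $\xi\to1/2$. The ground state changes sector infinitely many times, at
\begin{equation}
\xi_j=\frac12\sqrt{1-\left(\frac{\delta+2}{2j+2}\right)^2},
\end{equation}
for all integers $j>\delta/2$. In the case $\delta=0$ studied in Ref.~\cite{Prado2025}, the first of these crossings is at $\xi=\sqrt3/4$, where $E_{\rm GS}=-5/2$. Because the solvable arcs accumulate at $\xi=1/2$, they determine the spectrum in this limit (App.~\ref{Ap:L}).

\medskip
\noindent\textbf{Result 3.} \emph{Fix $\delta>-2$ and let $E_{(0)}\le E_{(1)}\le\cdots$ be the levels of $\hat H_4$. As $\xi\to1/2$, uniformly for $0\le m\le\nu-3$,}
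\begin{equation}
E_{(m)}=-\tfrac12(\nu-m)^2+O(\nu^{3/2}).
\label{limit}
\end{equation}

Since $\nu^2\sim(\delta+2)^2/[2(1-2\xi)]$, the two regimes combine into
\begin{equation}
\lim_{\xi\to1/2}(1-2\xi)E_{\rm GS}=
\begin{cases}
0,&\delta\le-2,\\
-\tfrac14(\delta+2)^2,&\delta>-2 .
\end{cases}
\label{QPT}
\end{equation}
By Ehrenfest's criterion, this is a second-order QPT at $\delta=-2$, with $1/(1-2\xi)$ acting as the system size.

Equation~\eqref{limit} also shows that, for $-1/2<e<0$, the number of levels below $E=e\nu^2$ is $\nu[1-\sqrt{2|e|}+o(1)]$. The limiting density of states is thus
\begin{equation}
\rho(E)\simeq\frac{1}{\sqrt{2|E|}},\qquad -\frac{\nu^2}{2}<E<0 .
\end{equation}
This is an ESQPT at $E/\nu^2=0$ with a power-law divergence, unlike the logarithmic peak and the step found at fixed $\xi$.

We can now see why the classical limit of Ref.~\cite{Prado2025} misses the effect. It gives the minimum energy $-\delta^2/[4(1-2\xi)]$, which vanishes at $\delta=0$. Symmetric operator ordering replaces $\delta$ by $\delta+2$ and reproduces Eq.~\eqref{QPT}. The shift is negligible at large detuning, but its effect on the energy grows without bound as $\xi\to1/2$.

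\section{Quantum tunneling}
\label{Tunnel}

In this section, $\mu=3,4$. Asymptotic statements refer to the classical limit taken with $N_{\rm eff}=\nu$,
\begin{equation}
\nu\to\infty,\qquad \xi^c=\xi\,\nu^{\mu/2-2}\ \text{fixed}.
\label{scaling}
\end{equation}
Then $\delta^c\to1-(\xi^c)^2$ for $\mu=3$ and $\delta^c\to s$ for $\mu=4$. For $\mu=3$, we assume $\xi^c<1$, so that $\delta^c>0$ in both cases.

\subsection{Tunneling between inner and outer orbits}

Reference~\cite{Prado2025} found that tunneling between the inner and outer regions is enhanced at avoided crossings. We locate these crossings in App.~\ref{Ap:A}. Below, $\omega$ is the classical angular frequency at the energy considered. It is of order $\nu$ and is the same for both orbits. The symbol $O(\nu^{-\infty})$ denotes a term that decays faster than any power of $\nu$.

\medskip
\noindent\textbf{Result 4.} \emph{Let $N$ be the integer closest to $\nu$ and $x=|\nu-N|$. Consider two adjacent levels with $E/\nu^2$ in a fixed closed subinterval of $(e_{\rm s},0)$. If their labels add up to $N$, their spacing is}
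\begin{equation}
|E_n-E_{N-n}|=\omega x\left[1+O(\nu^{-1})\right]+O(\nu^{-\infty}).
\label{gap}
\end{equation}
\emph{Otherwise, it is $\omega(1-x)[1+O(\nu^{-1})]$.}
\medskip

The two levels in Eq.~\eqref{gap} share a sector when $N\equiv2n$. Between the two ESQPTs, the avoided crossings of sector $k$ therefore occur at
\begin{equation}
\nu\equiv2k\pmod\mu ,
\label{avoided}
\end{equation}
with no correction at any order in $1/\nu$.

This rule explains the patterns reported in Ref.~\cite{Prado2025}. For $\mu=3$, each integer $\nu$ produces avoided crossings in one sector and real crossings between the other two, and the sectors take turns. At the amplitude $\xi=1$ used there, sector $k$ is resonant at the integers $\delta\equiv2k-2$.

For $\mu=4$, the two even sectors are resonant at $\nu\equiv0$, where the odd ones cross each other. The roles are exchanged at $\nu\equiv2$. At odd $\nu$, all crossings are real. For the amplitude $\xi=1/4$ used there, the resonances are at $\delta=\sqrt3\,(j+\tfrac12)-2$, with $j$ an integer.

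\subsection{Tunneling between wells}

The two-photon KPO can hold a stationary state in each of its two wells. For $\mu=3,4$, a stationary state and its rotated copies span at most two dimensions, by property (ii). Hence no choice of parameters gives $\mu$ independent stationary states related by the rotation.

Tunneling within multiplet $j$ is described by the hopping amplitude between neighboring wells and by the phase accumulated around the ring~\cite{Vijaywargia2026},
\begin{equation}
J_j=\frac1\mu\sum_k e^{2\pi ik/\mu}E_{k,j},\qquad \Phi_j=\mu\arg J_j .
\end{equation}
Suppose that $\nu>\mu(j+1)-2$. The labels of the multiplet then satisfy $\mu j\le|2n-\nu|\le\mu(j+1)$. On this range, $(-1)^{j+1}\cos[\pi(\nu-2n)/\mu]$ increases strictly with $|2n-\nu|$. Result 1 thus gives
\begin{equation}
\sgn(E_{k,j}-E_{l,j})=(-1)^{j+1}\sgn(c_k-c_l).
\label{multorder}
\end{equation}

For $\mu=3$, $\mathrm{Im}\,J_j^3$ is a positive multiple of
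\[
(E_{0,j}-E_{1,j})(E_{1,j}-E_{2,j})(E_{0,j}-E_{2,j}),
\]
so its sign depends only on the ordering. We may then evaluate it with $E_{k,j}$ replaced by $(-1)^{j+1}c_k$, for which $J_j=\tfrac12(-1)^{j+1}e^{i\pi\nu/\mu}$. This yields
\begin{equation}
\sgn\sin\Phi_j=\sgn\sin\left[\pi(\delta+\xi^2+j)\right]
\end{equation}
whenever $\delta+\xi^2>3j$. The chirality rule inferred numerically in Ref.~\cite{Vijaywargia2026} is therefore exact. The value of the phase follows from the next result, proved in App.~\ref{Ap:W}.

\medskip
\noindent\textbf{Result 5.} \emph{Consider a multiplet of negative energies with $\nu>\mu(j+1)-2$. Let $W$ be its width, and let $R$ be its distance from the other levels or from $E=0$, whichever is smaller. In the limit~\eqref{scaling}, there are $\bar E$ and $\tau>0$ such that}
\begin{equation}
E_{k,j}=\bar E-2(-1)^j\tau\cos\frac{\pi(\nu-2k)}{\mu}+O\!\left(\frac{\nu W^2}{R}\right).
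\label{band}
\end{equation}
\emph{Consequently, modulo $2\pi$,}
\begin{equation}
\Phi_j=\pi\nu+\pi\mu(j+1)+O(\nu W/R).
\label{flux}
\end{equation}

For $\mu=3$, this is the law $\Phi_j\simeq\pi(\delta+\xi^2+j)$ of Ref.~\cite{Vijaywargia2026}. For $\mu=4$, it gives $\Phi_j\simeq\pi\nu$, with no alternation between multiplets. Deep in the wells, $R$ is of the order of the well frequency, which is proportional to $\nu$. The error in Eq.~\eqref{flux} is then at most of the order of the tunnel splitting, in line with the exponentially small deviations reported in Ref.~\cite{Vijaywargia2026}.

\section{Conclusion}
\label{Concl}

We showed that a two-, three-, or four-photon drive affects the order of the levels of a Kerr oscillator only through the effective detuning $\nu$. This determines every real crossing and the symmetry of the ground state for all parameters. All degenerate energies follow from finite matrices.

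For the four-photon drive, the crossing curves accumulate at the stability limit. The behavior left unexplained in Ref.~\cite{Prado2025} belongs to the ordered side of a second-order QPT at $\delta=-2$, and it is accompanied by an ESQPT with an inverse-square-root singularity.

Results 1 and 2 are exact, while Results 3--5 are asymptotic, with the stated errors. We did not compute the size of the minimum gaps or of the tunneling amplitudes. All results concern the effective Hamiltonian~\eqref{H}. Measured departures from the curves of integer $\nu$ would therefore probe the higher-order terms present in a given device.

\appendix

\section{Quantization condition}
\label{Ap:Q}

Fix two sectors $k\ne l$ and the polynomials in Eq.~\eqref{PQ}. Let $\eta=\xi$ for $\mu=4$ and $\eta=0$ otherwise. Then $\eta<1/2$, $b_n/n^2\to\eta$, and $P(n)/n^2\to\eta^2$.

\subsection{Growth of the solutions}

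For any complex $E$, we have $|d(n)-E|>b_n+b_{n+\mu}$ for all $n$ beyond some $n_*$. Let $\psi$ solve Eq.~\eqref{rec} in a sector $m$. If $|\psi_n|>|\psi_{n-\mu}|$ for one $n>n_*$, then
\begin{equation}
|\psi_{n+\mu}|\ge\frac{|d(n)-E|-b_n}{b_{n+\mu}}\,|\psi_n|>|\psi_n| .
\label{grow}
\end{equation}
By induction, this holds from there on, and $\psi$ is not normalizable. Otherwise, $|\psi_{n+\mu}|\le|\psi_n|$ for all $n>n_*$, and Eq.~\eqref{rec} gives
\begin{equation}
|\psi_n|\le\frac{b_n}{|d(n)-E|-b_{n+\mu}}\,|\psi_{n-\mu}| .
\label{decay}
\end{equation}
The prefactor tends to $\eta/(1-\eta)<1$. In this case, $\psi$ decays exponentially and is an eigenstate.

Both $P(n)$ and $Q(n)$ are positive for $n\ge\mu$. Define $g_m=1$ and
\begin{equation}
\frac{g_n}{g_{n-\mu}}=\frac{P(n)}{b_n}=\frac{b_n}{Q(n)} .
\end{equation}
The sequences $u_n=g_n\psi_n$ and $v_n=\psi_n/g_n$, set to zero for $n<0$, obey for $n\ge0$
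\begin{align}
[d(n)-E]u_n&=P(n)u_{n-\mu}+Q(n+\mu)u_{n+\mu},\label{urec}\\
[d(n)-E]v_n&=Q(n)v_{n-\mu}+P(n+\mu)v_{n+\mu}.\label{vrec}
\end{align}
For an eigenstate, Eq.~\eqref{decay} implies
\begin{equation}
\begin{split}
|u_n|&\le\left[\frac{\eta^2}{1-\eta}+o(1)\right]|u_{n-\mu}|,\\
|v_n|&\le\left[\frac{1}{1-\eta}+o(1)\right]|v_{n-\mu}| .
\end{split}
\label{uv}
\end{equation}
The two limits are smaller than $1/2$ and $2$, respectively. Hence
\begin{equation}
f(w)=\sum_n u_nw^{n/\mu},\qquad \tilde f(w)=\sum_n v_nw^{-n/\mu}
\end{equation}
converge for $0<|w|<2+\epsilon$ and for $|w|>2-\epsilon$, respectively, with some $\epsilon>0$.

\subsection{Differential equation}

Let $D=\mu w\,d/dw$, so that $Dw^{n/\mu}=nw^{n/\mu}$, and define
\begin{equation}
L=d(D)-wP(D+\mu)-w^{-1}Q(D).
\end{equation}
Since $P$ has degree $\mu-2\le2$, this operator is of second order. It has the form $L=AD^2-BD+C$, with
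\begin{equation}
\begin{split}
A&=1-w^{-1}-\eta^2w,\\
B&=1+\delta-(k+l)w^{-1}+P'(\mu)w,\\
C&=-kl\,w^{-1}-P(\mu)w .
\end{split}
\label{ABC}
\end{equation}
Let $L^{\rm t}$ be its formal transpose with respect to $dw/w$. For an eigenstate of sector $m$, Eqs.~\eqref{urec} and~\eqref{vrec} give
\begin{equation}
\begin{split}
(L-E)f&=-Q(m)u_m\,w^{m/\mu-1},\\
(L^{\rm t}-E)\tilde f&=-P(m)v_m\,w^{1-m/\mu}.
\end{split}
\label{Lf}
\end{equation}

The function $A$ vanishes at $w=t\in[1,2)$ and, for $\mu=4$, also at $w=2/(1-s)>2$. The equation $(L-E)f=0$ is therefore regular on the circle $|w|=2$. Let $T(E)$ be its $2\times2$ monodromy matrix around this circle. It is entire in $E$ and $\delta$.

If $m\in\{k,l\}$, then $Q(m)=0$, and $f$ is a solution that acquires the factor $e^{2\pi im/\mu}$ around the circle. For any other sector, $P(m)=0$, and $\tilde f$ solves the transposed equation with the factor $e^{-2\pi im/\mu}$. The Floquet multipliers of an equation and of its transpose are reciprocal. In both cases, $e^{2\pi im/\mu}$ is an eigenvalue of $T(E)$.

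\subsection{Product of the multipliers}

The Wronskian $\mathcal W=f_1Df_2-f_2Df_1$ of two solutions obeys $D\mathcal W=(B/A)\mathcal W$. Therefore
\begin{equation}
\det T=\exp\left(\frac1\mu\oint_{|w|=2}\frac{B}{A}\frac{dw}{w}\right).
\end{equation}
The residue at $w=0$ is $k+l$, and the residue at $w=t$ is $B(t)/[tA'(t)]$. From $1/t=(1+s)/2$ and $\eta^2t=(1-s)/2$, we get $tA'(t)=s$.

For $\mu=2$ and $3$, we have $t=1$, with $P'(\mu)=0$ and $\xi^2$, respectively. For $\mu=4$, we have $P'(4)=\xi^2(2+k+l)$, so $B(t)=\delta+2-s(1+k+l)$. With the definition~\eqref{nu}, all three cases read
\begin{equation}
tA'(t)=s,\qquad B(t)=s(\nu-k-l).
\label{att}
\end{equation}
The residues add up to $\nu$, and $\det T=e^{2\pi i\nu/\mu}$ for every $E$.

For a level of sector $m$, the eigenvalues of $T$ are then $e^{2\pi im/\mu}$ and $e^{2\pi i(\nu-m)/\mu}$. This proves Eq.~\eqref{quant}, with
\begin{equation}
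\Delta(E)=\tfrac12e^{-i\pi\nu/\mu}\tr T(E).
\end{equation}

\section{Level ordering}
\label{Ap:O}

We use $(\nu,\xi)$ as parameters, including $\xi=0$. For $k\ne l$ and any $i,j$, consider the continuous function
\[
\Gamma(\nu,\xi)=E_{k,i}-E_{l,j}.
\]
At $\xi=0$, the energies are $n(n-\nu)$. Result 1 is thus equivalent to
\begin{equation}
\sgn\Gamma(\nu,\xi)=\sgn\Gamma(\nu,0).
\label{goal}
\end{equation}
For $\xi>0$, Eq.~\eqref{quant} gives
\begin{equation}
\begin{split}
&\Delta(E_{k,i})-\Delta(E_{l,j})\\
&\qquad=2\sin\frac{\pi(k-l)}{\mu}\,\sin\frac{\pi(\nu-k-l)}{\mu},
\end{split}
\label{diff}
\end{equation}
where the first sine is nonzero.

Suppose first that $\nu\notin k+l+\mu\mathbb Z$. Equation~\eqref{diff} shows that $\Gamma\ne0$ for $\xi>0$. At $\xi=0$, we have $\Gamma=(n-n')(n+n'-\nu)$ with $n\equiv k$ and $n'\equiv l$, which is also nonzero. Continuity in $\xi$ gives Eq.~\eqref{goal}.

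Now let $N\in k+l+\mu\mathbb Z$. We claim that, at each fixed $\xi\ge0$, $\Gamma(N,\xi)=0$ if and only if $\Gamma$ changes sign at $\nu=N$. A change of sign forces a zero, by continuity. Conversely, assume $\Gamma(N,\xi)=0$.

For $\xi>0$, the derivative $\partial_E\Delta$ is locally bounded in $(E,\nu)$. Equation~\eqref{diff} then gives $|\Gamma|\ge\kappa|\nu-N|$ near $N$, with some $\kappa>0$. Since $\Gamma$ is analytic in $\nu$, the zero is simple and the sign changes.

For $\xi=0$, a tie within sector $k$ or $l$ would require $N\equiv2k$ or $N\equiv2l$. Both are incompatible with $N\equiv k+l$. The labels $n,n'$ are thus constant near $N$, and $\Gamma=(n-n')(N-\nu)$ changes sign. This proves the claim.

The signs on the two sides of $N$ do not depend on $\xi$, by the first step. If they differ, $\Gamma(N,\xi)=0$ for all $\xi$. If they agree, $\Gamma(N,\xi)$ is nonzero and has this common sign for all $\xi$. Equation~\eqref{goal} therefore holds at $\nu=N$ as well.

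\section{Degenerate energies}
\label{Ap:E}

For $\nu=k+l+\mu(M-1)$, Result 1 shows that sectors $k$ and $l$ share exactly $M$ energies, with labels $(n_j,\nu-n_j)$ for $0\le j<M$. These are all the labels of the two sectors with $n(n-\nu)\le0$, so they are the lowest $M$ levels. The energies are distinct. It is thus enough to show that each is an eigenvalue of $\mathsf M$.

Let $E$ be one of them. By Eq.~\eqref{Lf}, its two eigenstates give two solutions of $(L-E)f=0$. They are independent, since they start with $w^{k/\mu}$ and $w^{l/\mu}$. Both are holomorphic near $w=t$, since $t<2$.

Write $w=t(1+y)$ and $f=w^{k/\mu}\sum_{j\ge0}F_jy^j$. The operator acting on the series is
\begin{equation}
\tilde L=d(D+k)-wP(D+k+\mu)-w^{-1}D(D+k-l),
\end{equation}
with $D=\mu(1+y)\partial_y$. It raises the degree of a polynomial by at most one. Because $A(t)=0$, it lowers the order of vanishing at $y=0$ by at most one. Hence
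\begin{equation}
\tilde Ly^j=\alpha_jy^{j-1}+\beta_jy^j+\gamma_jy^{j+1}.
\end{equation}
By Eq.~\eqref{att}, $A=sy+O(y^2)$ and $B(t)=s\mu(M-1)$, which gives
\begin{equation}
\alpha_j=s\mu^2j(j-M).
\end{equation}

For the other coefficients, note that $w^{-1}D=(\mu/t)\partial_y$ lowers the degree, so the last term of $\tilde L$ does not contribute. For any polynomial $S$,
\[
S(D)y^j=S(\mu j)y^j+j[S(\mu j)-S(\mu j-\mu)]y^{j-1}+\cdots,
\]
where the dots are lower powers. Applying this to the first two terms of $\tilde L$ gives $\beta_j=\mathsf M_{jj}$ and $\gamma_j=-tP(n_{j+1})$.

The differential equation becomes
\begin{equation}
\alpha_{j+1}F_{j+1}+(\beta_j-E)F_j+\gamma_{j-1}F_{j-1}=0,
\label{Frec}
\end{equation}
with $F_{-1}=0$. Among the $\alpha_j$ with $j\ge1$, only $\alpha_M$ vanishes. A solution with $F_0=0$ is therefore determined by $F_M$. As there are two independent solutions, one of them has $F_0\ne0$.

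For that solution, Eqs.~\eqref{Frec} with $j<M$ form a closed eigenvalue problem for the nonzero vector $(F_0,\dots,F_{M-1})$. Its tridiagonal matrix has diagonal $\mathsf M_{jj}$ and off-diagonal products $\alpha_j\gamma_{j-1}=\mathsf M_{j-1,j}^2$. It thus has the same characteristic polynomial as $\mathsf M$, which proves Result 2.

\section{Limit $\xi\to1/2$}
\label{Ap:L}

At fixed $\delta>-2$, we have $s=(\delta+2)/(\nu+1)=O(1/\nu)$. Given a sector $k$, choose $l\ne k$ with $k+l\le3$. Choose $M$ so that $\nu$ lies in the interval $[\nu_-,\nu_+)$, where $\nu_-=k+l+4(M-1)$ and $\nu_+=\nu_-+4$. At the same $\xi$, the endpoints correspond to detunings $\delta+O(s)$.

We apply Result 2 at $\nu_-$. For $0\le j<M$, using $t\xi^2=(1-s)/2$, we find
\begin{equation}
\begin{split}
\mathsf M_{jj}&=16j^2-24(1-s)j^2+O(\nu)\\
&=-8j^2+O(\nu),\\
\mathsf M_{j-1,j}&=O(\sqrt s\,\nu^2)=O(\nu^{3/2}).
\end{split}
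\end{equation}
The matrix differs from $\mathrm{diag}(-8j^2)$ by $O(\nu^{3/2})$ in norm. By Weyl's inequality, its $i$th eigenvalue is $-8(M-1-i)^2+O(\nu^{3/2})$. Thus, for $0\le i<M$,
\begin{equation}
E_{k,i}=-\tfrac12(\nu-4i)^2+O(\nu^{3/2}).
\label{Eki}
\end{equation}
The same estimate holds at $\nu_+$. Since $\partial_\delta\hat H_4=-\hat n\le0$, each $E_{k,i}$ is monotonic in $\delta$, so Eq.~\eqref{Eki} holds at $\nu$ too.

By property (iv), $E_{(m)}=E_{k,i}$ for some $k$, with $i=\lfloor m/4\rfloor$. The condition $m\le\nu-3$ ensures that $i<M$. This proves Result 3.

\section{Avoided crossings}
\label{Ap:A}

We first derive a sum rule for the classical actions, extending the argument given for $\mu=2$ in Ref.~\cite{Prado2023}. We then use the exact degeneracies to promote it to all orders in $1/\nu$.

\subsection{Classical actions}

Along each ray of fixed $\theta$, the function $H^c_\mu$ decreases from zero to a single minimum and then grows. This minimum is highest for $\cos\mu\theta=-1$, where it equals $e_{\rm s}$. For $e_{\rm s}<e<0$, the level set thus consists of two regular closed curves $r_-(\theta)<r_+(\theta)$. Their actions, equal to the enclosed areas divided by $2\pi$, are
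\begin{equation}
I_\pm(e)=\frac1{2\pi}\int_0^{2\pi}r_\pm^2\,d\theta .
\end{equation}

For $\mu=3$, the four roots of $H^c_3=e$ are $r_\pm(\theta)$ and $-r_\pm(\theta+\pi)$. By Vieta's formulas, their squares add up to $2\delta^c+4(\xi^c)^2\cos^23\theta$. Averaging over $\theta$ gives $I_++I_-=\delta^c+(\xi^c)^2$.

For $\mu=4$, we have $r_+^2+r_-^2=\delta^c/(1-2\xi\cos4\theta)$, whose average is $\delta^c/s$. In the limit~\eqref{scaling}, both cases give
\begin{equation}
I_+(e)+I_-(e)=1 .
\label{sumrule}
\end{equation}
The two orbits therefore have the same frequency, $\omega=\nu/I_+'(e)$.

\subsection{Extension to all orders}

We use the Bohr--Sommerfeld theorem for several components~\cite{VuNgoc2008,VuNgoc2026}. It concerns a self-adjoint elliptic semiclassical operator with one degree of freedom, and a compact interval of regular energies whose level sets are finite unions of closed curves. The spectrum in that interval agrees, with multiplicities and up to $O(\hbar^\infty)$, with the union of the sets $\{e:\mathcal F_i(e,\hbar)\in\mathbb Z\}$, one for each curve. Each $\mathcal F_i$ has an asymptotic expansion in powers of $\hbar$ with smooth coefficients and leading term $I_i(e)/\hbar$.

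The theorem applies to $\hat H_\mu/\nu^2$ with $\hbar=1/\nu$, because its Weyl symbol is an elliptic quartic polynomial with coefficients polynomial in $\hbar$. We apply it on an interval slightly larger than the one in Result 4. By Eq.~\eqref{sumrule},
\begin{equation}
\mathcal G\equiv\mathcal F_++\mathcal F_--\nu\sim\sum_{i\ge0}\mathcal G_i(e)\,\nu^{-i}.
\end{equation}

Take $\nu$ to be a large integer. By Weyl's law, there are $\nu(1-2I_-)+o(\nu)<\nu$ levels below $e\nu^2$. By Result 1, the levels in the interval then have labels $n\le\nu$ and form adjacent pairs $(n,\nu-n)$. For $\mu=3,4$, the relation $2n\equiv\nu$ cannot hold for two consecutive $n$. At least every second pair is therefore exactly degenerate, and the degenerate energies become dense in the interval as $\nu\to\infty$.

Within each Bohr--Sommerfeld set, the spacing in $e$ is of order $1/\nu$. A double eigenvalue must thus come from both sets, so $\mathcal G\in\mathbb Z+O(\nu^{-\infty})$ there. By density, $\mathcal G_0$ takes only integer values. It is then a constant, which we absorb into $\mathcal F_-$. If $\mathcal G_0,\dots,\mathcal G_{i-1}$ vanish, the same condition gives $\mathcal G_i=O(1/\nu)$ at the degenerate energies, and so $\mathcal G_i=0$. All coefficients vanish, and
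\begin{equation}
\mathcal F_++\mathcal F_-=\nu+O(\nu^{-\infty})
\end{equation}
holds for non-integer $\nu$ as well.

Up to $O(\nu^{-\infty})$, the spectrum is now given by $\mathcal F_+\in\mathbb Z$ and $\mathcal F_+\in\nu+\mathbb Z$. Consecutive values of $\mathcal F_+$ differ alternately by $x$ and $1-x$. Since $dE/d\mathcal F_+=\omega[1+O(\nu^{-1})]$, the spacings alternate between the two values in Result 4.

It remains to identify the labels. At $\nu=N$, the exact degeneracies show that the small spacings are those inside the pairs $(n,N-n)$. By Result 1, each pair keeps its two positions in the ordered spectrum for $|\nu-N|\le1/2$. By continuity, its spacing remains the smaller one until $1/2-x=O(1/\nu)$, where the two expressions agree within their errors. This proves Result 4.

\section{Splittings within a multiplet}
\label{Ap:W}

\subsection{Zeros of $\Delta-c_k$}

We first prove a converse of Eq.~\eqref{quant}, with $k$ as in App.~\ref{Ap:Q}. For $\mu=3,4$ and $\delta\ge0$, every zero of $\Delta-c_k$ with $\mathrm{Re}\,E<0$ is simple and is a level of sector $k$.

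The function $\Delta-c_k$ is a nonzero constant times $\det(T-e^{2\pi ik/\mu})$. Its zeros are the eigenvalues of $L$ on the circle $|w|=2$ with multiplier $e^{2\pi ik/\mu}$, and the order of a zero equals the algebraic multiplicity of the eigenvalue~\cite{Naimark}. An eigenfunction has a Fourier series $\sum u_nw^{n/\mu}$ over all integers $n\equiv k$. The coefficients satisfy Eq.~\eqref{urec}, and $2^{n/\mu}u_n$ is bounded.

Because $Q(k)=0$, the equations with $n<0$ involve only negative indices. Put $n=-1-m$, so that $P(n)Q(n)=(-1)^\mu b_{m+\mu}^2$. Write $u_n=h_m\chi_m$, with $h_{m+\mu}/h_m=Q(n)/b_{m+\mu}$. Then
\begin{equation}
\begin{split}
&[(m+1)(m+2+\delta)-E]\chi_m\\
&\qquad=b_m\chi_{m-\mu}+(-1)^\mu b_{m+\mu}\chi_{m+\mu}.
\end{split}
\end{equation}
Since $h_m/h_{m+\mu}\to\eta<1/2$, the sequence $\chi$ decays exponentially.

For $\mu=3$, the right-hand side defines a real antisymmetric matrix, so $\chi\ne0$ requires $\mathrm{Re}\,E\ge2+\delta$. For $\mu=4$, the operator is $\hat H_4$ at detuning $-4-\delta$, plus the constant $2+\delta$. By Eq.~\eqref{factor}, it is bounded from below by $1+\delta$. In both cases, $\mathrm{Re}\,E<0$ forces $u_n=0$ for $n<0$.

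The remaining coefficients give a solution $\psi_n=u_n/g_n$ of Eq.~\eqref{rec}. The alternative~\eqref{grow} would imply $|u_{n+\mu}|\ge[1-\eta+o(1)]|u_n|$, which contradicts the boundedness of $2^{n/\mu}u_n$. Hence $\psi$ is an eigenstate. It is unique up to a factor, and we take it to be real.

A multiple zero would thus require an associated function $f_1$, with $(L-E)f_1=f$. Its coefficients with $n<0$ vanish by the same argument. Multiply the equation for each coefficient with $n\ge0$ by $v_n=\psi_n/g_n$ and sum. The sums converge absolutely by Eq.~\eqref{uv}. The left-hand side vanishes by Eq.~\eqref{vrec}, while the right-hand side is $\sum\psi_n^2>0$. The zero is therefore simple.

\subsection{Error bound}

If $\nu W/R\ge1$, Eq.~\eqref{band} holds trivially with $\tau=W$. We assume $\nu W/R<1$, and take $\nu$ large enough that $\delta\ge0$ and $W\le R/2$. By the previous subsection, the entire function
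\begin{equation}
G(E)=\frac{\Delta(E)-c_k}{E-E_{k,j}}
\end{equation}
has no zeros in the disk $|E-E_{k,j}|<R$.

The spectrum is bounded from below by $\min_n[d(n)-b_n-b_{n+\mu}]$, which is $O(\nu^2)$. Thus $E=O(\nu^2)$ in the disk. On $|w|=2$, the coefficient $A$ in Eq.~\eqref{ABC} is independent of $\nu$, while $B=O(\nu)$ and $C-E=O(\nu^2)$. Gronwall's inequality for the vector $(f,Df/\nu)$ gives $|\Delta-c_k|\le e^{\kappa\nu}$, where $\kappa$ depends only on $\mu$ and $\xi^c$. By the maximum principle, $|G|\le e^{\kappa\nu}/R$. The function
\begin{equation}
U(E)=\kappa\nu-\ln|R\,G(E)|
\end{equation}
is therefore harmonic and non-negative in the disk.

The average of $(c_m-c_k)^2$ over the sectors $m$ is $1/2+c_k^2$. Some sector $m_*$ thus has $|c_{m_*}-c_k|\ge1/\sqrt2$. Then $G_*\equiv G(E_{m_*,j})$ satisfies $|G_*|\ge1/(\sqrt2W)\ge1/R$, and $U\le\kappa\nu$ at this point.

Harnack's inequality and the gradient estimate for non-negative harmonic functions now give $|G'/G|=|\nabla U|=O(\nu/R)$ for $|E-E_{k,j}|\le R/2$. Hence $G(E_{m,j})=G_*[1+O(\nu W/R)]$ for all $m$. Using Eq.~\eqref{quant}, we obtain
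\begin{equation}
E_{m,j}-E_{k,j}=\frac{c_m-c_k}{G_*}+O\!\left(\frac{\nu W^2}{R}\right).
\end{equation}

The number $G_*$ is real, and its sign is $(-1)^{j+1}$ by Eq.~\eqref{multorder}. This is Eq.~\eqref{band}, with $2\tau=1/|G_*|$. It gives $J_j=(-1)^{j+1}\tau e^{i\pi\nu/\mu}+O(\nu W^2/R)$. Since Eq.~\eqref{band} also implies $4\tau\ge W[1-O(\nu W/R)]$, Eq.~\eqref{flux} follows.

\end{document}
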